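\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\C{\mathbb C}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cores}{\mathrm{cores}}
\newcommand{\disc}{\mathrm{disc}}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Halves of Weierstrass points and $2$-descent]{Halves of Weierstrass points and $2$-descent for Bloch--Kato Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
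We give a short proof of Dogra's criterion for finiteness of the Chabauty--Coleman--Kim set $X(\Q_2)_2$ of a hyperelliptic curve of odd degree. The Selmer conditions at $2$ and $\infty$ both come from one cocycle calculation, whose geometric input is the value of the classical $2$-descent map at a Weierstrass point. Combined with the machine computation reported by Dogra, this recovers his finiteness theorem for $3{,}323$ curves of genus $2$ and rank $2$ and for their twists of rank at most $2$. We also remove the auxiliary hypotheses from his formulas for the boundary maps of $J[4]$ and $\wedge^2J[4]$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X/\Q$ be a curve of genus $g\geq 2$ with a rational point, let $J$ be its Jacobian, and let $r=\rk J(\Q)$. The Chabauty--Coleman--Kim method encloses $X(\Q)$ in a decreasing sequence of subsets $X(\Q_p)_n$ of $X(\Q_p)$. The first of these is finite if $r<g$, and the second is finite if $r<g+\rk\mathrm{NS}(J)-1$ \cite{BD18}. A typical curve with $g=r=2$ satisfies neither inequality. Dogra \cite{Dog23,Dog24} reached such curves by a $2$-descent on $\wedge^2T_2J$. Our aim is to simplify the proof of his result.

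\begin{theorem}[{\cite[Theorem 1]{Dog24}}]\label{thm:main}
Among the $6{,}603$ genus $2$ curves in the LMFDB which have rank $2$ and a unique rational Weierstrass point, there are at least $3{,}323$ curves $X$ with the following property. The set $X(\Q_2)_2$ is finite, and so is $X'(\Q_2)_2$ for every quadratic twist $X'$ of $X$ whose Jacobian has rank at most $2$.
\end{theorem}

The theorem rests on a finiteness criterion, and on a Magma run which tests the criterion on each curve of the database \cite{BSSVY}. We prove the criterion afresh, in a form valid for all odd degree hyperelliptic curves (Theorem \ref{thm:criterion}). No lemma or proposition of \cite{Dog23} or \cite{Dog24} is assumed. We do not replace the Magma run: its output is quoted as data, and we have not repeated it. Its printed description contains misprints, and section \ref{sec:examples} states the reading on which the number $3{,}323$ depends.

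\subsection{Relation to earlier work}
The substance of the criterion is a test for whether a class in $H^1(K,\wedge^2J[2])$ lifts to $\wedge^2J[4]$. In \cite[\S\S3--4]{Dog24} this is obtained by computing the extension class of $J[4]$ from equations for $\Z/4\Z$-covers of $X$, and carrying it through the cohomology of $\mathrm{End}(J[2])$ and $\mathrm{End}(\wedge^2J[2])$. The real place receives its own treatment in \cite[\S5]{Dog24}.

We observe instead that $J[4]$ is generated by halves of Weierstrass points, and that the Galois action on these halves is exactly what ordinary $2$-descent computes. Pairing with them gives an explicit map \eqref{eqn:phi} from $\wedge^2J[4]$ to a product of copies of $\mu_4$, and the boundary map is read off from its failure to be equivariant. No covers of $X$ and no endomorphism modules appear. The real conditions are two coordinates of the resulting formula.

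The descent strategy, the boundary formulas, and the idea of comparing with an induced module of $\mu_4$ are Dogra's. The descent formula which we quote is Schaefer's \cite{Sch95}. Descriptions of $J[4]$ by square roots of differences of roots were given by Yelton \cite{Yel} and Zarhin \cite{Zar}. Berry \cite{Ber25} has a different condition at $2$ for curves with good ordinary reduction there, which settles $574$ of the curves considered in Theorem \ref{thm:main}. The recent results of Berry \cite{Ber26} in depth $3$, and of Zehavi \cite{Zeh26} in large depth at odd primes, do not give finiteness of $X(\Q_2)_2$.

\subsection{Notation}
Let $K$ be a field of characteristic zero. For a finite $\Gal(K)$-set $A$, let $K_A$ be the \'etale algebra of equivariant functions $A\to\overline K$. Shapiro's lemma and Kummer theory give
\[
H^1(K,\F_2^A)=K_A^\times\otimes\F_2,\qquad H^2(K,\F_2^A)=\Br(K_A)[2].
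\]
A \emph{Kummer cocycle} $\chi$ of $u\in K_A^\times$ is obtained by choosing square roots $s_a$ of the values $u(a)$ and writing $\sigma(s_{\sigma^{-1}a})=(-1)^{\chi(\sigma)_a}s_a$. For a map $A\to B$, pullback of functions induces restriction on cohomology, and summation over fibres induces corestriction. Pointwise multiplication on $\F_2^A$ induces the quaternion symbol $\langle\ ,\ \rangle$. See \cite[Chapter I]{NSW} for these compatibilities.

From now on $X$ is the curve $y^2=f(x)$, where $f\in K[x]$ is separable of degree $2g+1$ with leading coefficient $c$. We write $R$ for the set of roots of $f$, $E$ for the set of its two-element subsets, and $R_n$ for the set of $n$-tuples of distinct roots. The corresponding algebras are $K_f$, $K_f^{(2)}$ and $K_{f,n}$. The map $\Nm:K_f^{(2),\times}\to K_f^\times$ is given by $\Nm(z)(\alpha)=\prod_{\beta\neq\alpha}z(\alpha,\beta)$.

\section{A review of the reduction to $2$-descent}
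The three lemmas of this section are known in substance (see \cite{Kim09,BD18,Dog23}). We prove them in the form that we need.

\subsection{Kim's dimension inequality}
Take $K=\Q$ and $V=V_2J$. The Weil pairing gives a decomposition $\wedge^2V=\Q_2(1)\oplus W$. Let $U$ be the two-step $\Q_2$-unipotent fundamental group of $X_{\overline\Q}$ at $\infty$, a central extension of $V$ by $W$. Let $j_v:X(\Q_v)\to H^1(\Q_v,U)$ be the Kummer maps. Let $\Sigma$ be a finite set of primes containing $2$ and the bad primes, and let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$.

Define $\Sel\subset H^1(G_\Sigma,U)$ by two conditions: the image in $H^1(G_\Sigma,V)$ lies in $J(\Q)\otimes\Q_2$, and the localisation at each odd $\ell\in\Sigma$ lies in $j_\ell(X(\Q_\ell))$. The usual Selmer variety is contained in $\Sel$, so
\[
X(\Q_2)_2\subset j_2^{-1}(\loc_2\Sel).
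\]
We shall prove finiteness of the larger set. Write $H^1_{\{2\}}(\Q,W)$ for the space of classes in $H^1(\Q,W)$ which vanish at every odd prime.

\begin{lemma}\label{lemma:kim}
If $r+\dim H^1_{\{2\}}(\Q,W)<\frac{3g^2+g}{2}-1$, then $X(\Q_2)_2$ is finite.
\end{lemma}
\begin{proof}
At every prime, $V$ and $W$ are pure of negative weight in the sense of weight--monodromy \cite{BL}, so they have no local invariants. Hence the cohomology sets above are varieties \cite{Kim05}, and $H^1(\Q_\ell,W)$ acts freely on $H^1(\Q_\ell,U)$. It also follows that unramified classes in $H^1(\Q_\ell,W)$ vanish for odd $\ell$. Since $j_\ell$ has finite image for odd $\ell$ \cite{KT08}, each fibre of $\Sel\to J(\Q)\otimes\Q_2$ is a finite union of orbits of $H^1_{\{2\}}(\Q,W)$. By hypothesis, then,
\[
\dim\Sel<\frac{3g^2+g}{2}-1=g+\binom{2g}{2}-1-\binom g2=\dim U^{\dR}/F^0 .
\]

Let $x_0\in X(\Q_2)$, and move the base point to $x_0$ by twisting. We use the following description of $j_2$ from $p$-adic Hodge theory. On a small closed disc about $x_0$ we have $j_2=\exp\circ\,\Phi$. Here $\Phi$ is the analytic map to the affine space $U^{\dR}/F^0$ given by parallel transport in the universal unipotent connection, and $\exp$ is the Bloch--Kato exponential, which identifies $U^{\dR}/F^0$ with the subscheme $H^1_e$ of $H^1(\Q_2,U)$ \cite{BL}. For good reduction this description is in \cite{Kim09}. For any reduction, the path torsors form a de Rham local system whose filtered connection is the universal one \cite{Bet23}. Parallel transport on a small disc therefore comes from an isomorphism of $(\varphi,N,\Gal(\Q_2))$-modules (\cite{Shi22}, see also \cite[\S3]{BS25}). It thus carries the trivial path to the invariant path through which $\exp^{-1}$ is defined, and the same description follows.

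By the dimension inequality, some nonzero polynomial $h$ vanishes on $\exp^{-1}(\loc_2\Sel)$. The power series $h\circ\Phi$ is nonzero. Indeed, after embedding $\Q_2$ in $\C$, the Taylor series of $\Phi$ becomes that of the higher Albanese map on the universal cover of $X(\C)$ \cite{Hai87}. This map is equivariant for $\pi_1(X(\C))$, which is Zariski dense in $U^{\dR}(\C)$, so its image is Zariski dense. Hence $h\circ\Phi$ has finitely many zeros on the disc. Finitely many such discs cover $X(\Q_2)$.
\end{proof}

\subsection{Coordinates on $\wedge^2J[2]$}
The points $P_\alpha=[(\alpha,0)-\infty]$, for $\alpha\in R$, generate $J[2]$ with the single relation $\sum P_\alpha=0$. Writing the Weil pairing $e_2$ additively, we have $e_2(P_\alpha,P_\beta)=1$ for $\alpha\neq\beta$. Consider
\[
\epsilon:J[2]\to\F_2^R,\quad P\mapsto(e_2(P,P_\alpha))_\alpha,
\qquad
\pi:\F_2^R\to J[2],\quad m\mapsto\sum m_\alpha P_\alpha .
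\]
Then $\pi\epsilon=1$, the image of $\epsilon$ consists of the functions of sum zero, and $\pi$ kills the constant function $\mathbf 1$. We use $\wedge^2\epsilon$ to regard $x\in\wedge^2J[2]$ as an element $(x_{\alpha\beta})$ of $\wedge^2\F_2^R=\F_2^E$. Thus $x_{\alpha\beta}$ is the pairing of $x$ with $P_\alpha\wedge P_\beta$.

\begin{lemma}\label{lemma:H1}
The module $\wedge^2J[2]$ is a direct summand of $\F_2^E$, and
\[
H^1(K,\wedge^2J[2])=\Ker\bigl(\Nm:K_f^{(2),\times}\otimes\F_2\to K_f^\times\otimes\F_2\bigr).
\]
\end{lemma}
\begin{proof}
From $\F_2^R=J[2]\oplus\F_2\mathbf 1$ we get $\F_2^E=\wedge^2J[2]\oplus(\mathbf 1\wedge J[2])$. The map $\Nm$ is induced by contraction with the sum functional, $\F_2^E\to\F_2^R$. This kills the first summand, and maps the second isomorphically onto the summand $J[2]$ of $\F_2^R$.
\end{proof}

\subsection{Odd primes}
For $K=\Q$, call an odd prime $\ell$ \emph{mild} if $f\in\Z_\ell[x]$, $\ell\nmid c$ and $\ell^2\nmid\disc(f)$.

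\begin{lemma}\label{lemma:odd}
If $\ell$ is mild, every torsion class in $H^1(\Q_\ell,\wedge^2T_2J)$ vanishes on the inertia group $I_\ell$.
\end{lemma}
\begin{proof}
We show that $H^1(I_\ell,\wedge^2T_2J)$ is torsion-free. This is clear if $\ell\nmid\disc(f)$, since $I_\ell$ then acts trivially. Otherwise the given model is regular, and its special fibre is irreducible with a single node. By the Picard--Lefschetz formula \cite[Expos\'e XV]{SGA7}, $I_\ell$ acts through its quotient $\Z_2(1)$, and a generator $\tau$ acts by the transvection in a primitive vanishing cycle. So $T_2J$ has a basis with $\tau b_2=b_2+b_1$ and $\tau b_i=b_i$ for $i\neq2$. The group in question is the cokernel of $\tau-1$ on $\wedge^2T_2J$. The image of $\tau-1$ is spanned by the basis vectors $b_1\wedge b_i$ with $i\geq3$, so the cokernel is free.
\end{proof}

\section{Boundary maps for $J[4]$ and $\wedge^2J[4]$}
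We return to an arbitrary field $K$ of characteristic zero. Let
\[
\delta:H^1(K,\wedge^2J[2])\to H^2(K,\wedge^2J[2])\subset\Br(K_f^{(2)})[2]
\]
be the boundary map of $0\to\wedge^2J[2]\to\wedge^2J[4]\to\wedge^2J[2]\to0$.

\begin{proposition}\label{prop:boundary}
For $z\in H^1(K,\wedge^2J[2])\subset K_f^{(2),\times}\otimes\F_2$ we have
\begin{equation}\label{eqn:delta}
\delta(z)=\bigl\langle-(\beta-\gamma)^2,\ z(\beta,\gamma)\bigr\rangle
+\cores\bigl\langle(\gamma-\alpha)f'(\gamma),\ z(\alpha,\beta)\bigr\rangle ,
\end{equation}
where the corestriction is along $R_3\to E$, $(\alpha,\beta,\gamma)\mapsto\{\beta,\gamma\}$.
\end{proposition}

\subsection{Halves of Weierstrass points}
We use one fact from classical $2$-descent \cite[Theorem 1.1 and Lemma 2.2]{Sch95}. Over the field $K(\gamma)$, the image under $\epsilon$ of the Kummer class of $P_\gamma$ in $H^1(K(\gamma),J[2])$ is represented by the function
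\begin{equation}\label{eqn:schaefer}
\alpha\longmapsto
\begin{cases}c(\gamma-\alpha),&\alpha\neq\gamma,\\ cf'(\gamma),&\alpha=\gamma.\end{cases}
\end{equation}
(The reference takes $c=1$. The substitution $(x,y)\mapsto(cx,c^gy)$ reduces to that case.) Fix a Kummer cocycle $\chi$ of the function $(\gamma,\alpha)\mapsto(\gamma-\alpha)f'(\gamma)$ on $R_2$.

\begin{lemma}\label{lemma:halves}
There are points $Q_\gamma\in J[4]$ with $2Q_\gamma=P_\gamma$ such that, for all $\sigma\in\Gal(K)$ and $\gamma\in R$,
\[
\sigma(Q_{\sigma^{-1}\gamma})-Q_\gamma=\sum_{\alpha\neq\gamma}\chi(\sigma)_{\gamma\alpha}P_\alpha .
\]
\end{lemma}
\begin{proof}
Choose any halves $Q_\gamma$. Both sides are cocycles with values in $J[2]^R$, and changing the halves alters the left side by an arbitrary coboundary. So it suffices to compare cohomology classes. By Shapiro's lemma, we may do this one $\gamma$ at a time, over $K(\gamma)$. The left side is then the Kummer class of $P_\gamma$, which is the image of \eqref{eqn:schaefer} under $\pi$. Since $\pi$ kills constants, we may first multiply \eqref{eqn:schaefer} by $cf'(\gamma)\in K(\gamma)^\times$. Modulo squares, the result is $(\gamma-\alpha)f'(\gamma)$ at $\alpha\neq\gamma$ and $1$ at $\gamma$. Its image under $\pi$ is the right side.
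\end{proof}

\subsection{Proof of Proposition \ref{prop:boundary}}
The Weil pairing $e_4$ induces a Galois-invariant pairing $[\ ,\ ]$ on $\wedge^2J[4]$, with values in the trivial module $\mu_4^{\otimes2}=\Z/4\Z$. If $\overline x\in\wedge^2J[2]$ is the reduction of $x\in\wedge^2J[4]$, then
\[
[x,Q_\beta\wedge Q_\gamma]\equiv\overline x_{\beta\gamma}\pmod 2 .
\]
For each $\{\beta,\gamma\}\in E$ choose a square root $s_{\beta\gamma}=s_{\gamma\beta}$ of $-(\beta-\gamma)^2$, and let $\psi$ be the resulting Kummer cocycle. Then $s_{\beta\gamma}/(\beta-\gamma)$ is a primitive fourth root of unity. Define a homomorphism of abelian groups $\phi:\wedge^2J[4]\to\mu_4^E$ by
\begin{equation}\label{eqn:phi}
\phi(x)_{\beta\gamma}=\left(\frac{s_{\beta\gamma}}{\beta-\gamma}\right)^{[x,\,Q_\beta\wedge Q_\gamma]} .
\end{equation}
Exchanging $\beta$ and $\gamma$ inverts the base and negates the exponent, so $\phi$ is well defined. On both the submodule and the quotient $\wedge^2J[2]$, it induces our inclusion into $\mu_2^E=\F_2^E$.

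Passing from $\phi$ to $\sigma\phi\sigma^{-1}$ multiplies $s_{\beta\gamma}$ by $(-1)^{\psi(\sigma)_{\beta\gamma}}$. By Lemma \ref{lemma:halves}, it also replaces each $Q_\gamma$ by $Q_\gamma+2\sum_{\alpha\neq\gamma}\chi(\sigma)_{\gamma\alpha}Q_\alpha$. Substitute this in \eqref{eqn:phi}, and write $\mu_4^E$ additively. We find $(\sigma\phi\sigma^{-1}-\phi)(x)=\eta_\sigma(\overline x)\in\F_2^E$, where
\begin{equation}\label{eqn:eta}
\eta_\sigma(\overline x)_{\beta\gamma}=\psi(\sigma)_{\beta\gamma}\,\overline x_{\beta\gamma}
+\sum_{\alpha\neq\beta,\gamma}\bigl(\chi(\sigma)_{\gamma\alpha}\,\overline x_{\alpha\beta}+\chi(\sigma)_{\beta\alpha}\,\overline x_{\alpha\gamma}\bigr).
\end{equation}

Now let $z$ be a cocycle with values in $\wedge^2J[2]$, and lift it to a cochain $\widetilde z$ with values in $\wedge^2J[4]$. Then
\begin{align*}
\mathrm d(\phi\widetilde z)(\sigma,\tau)
&=\sigma\phi\widetilde z(\tau)-\phi\widetilde z(\sigma\tau)+\phi\widetilde z(\sigma)\\
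&=\phi\bigl(\mathrm d\widetilde z(\sigma,\tau)\bigr)+\eta_\sigma(\sigma z(\tau)).
\end{align*}
The left side represents the boundary of $z$ for $0\to\mu_2^E\to\mu_4^E\to\mu_2^E\to0$. This boundary is zero, because $K_E^\times\otimes\Z/4\Z\to K_E^\times\otimes\F_2$ is surjective. The term $\phi(\mathrm d\widetilde z)$ represents $\delta(z)$. Hence $\delta(z)$ is the class of $(\sigma,\tau)\mapsto\eta_\sigma(\sigma z(\tau))$.

The first term of \eqref{eqn:eta} contributes the cup product of $\psi$ and $z$ on $E$. The second contributes the cup product on $R_3$ of $\chi_{\gamma\alpha}$ and $z_{\alpha\beta}$, summed over the fibres of $R_3\to E$. These are the two terms of \eqref{eqn:delta}. \qed

\begin{remark}
The same argument with $\phi(x)_\gamma=e_4(x,Q_\gamma)$ shows that the boundary map for $J[4]$ is $z\mapsto\cores\langle(\gamma-\alpha)f'(\gamma),z(\alpha)\rangle$, with corestriction along $(\gamma,\alpha)\mapsto\gamma$. This is proved in \cite[Proposition 3]{Dog24} assuming a $2$-transitive Galois group and a non-Weierstrass point over a field of definition. Neither assumption is needed, as Dogra expected \cite[Remark 1]{Dog24}.
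\end{remark}

\section{Lifting obstructions at $2$ and $\infty$}\label{sec:local}
For $f\in\Q[x]$ and a place $v$, write $\delta_v$ for $\delta$ over $\Q_v$. It kills every class which lifts to $H^1(\Q_v,\wedge^2T_2J)$.

Corestriction between $p$-adic fields preserves the invariants of Brauer classes. So \eqref{eqn:delta} expresses $\delta_2(z)$ as a list of sums of Hilbert symbols, one for each prime of $\Q_f^{(2)}$ above $2$. This is the map called $\theta_2$ in \cite[\S4]{Dog24}, where the symbols are rewritten by the projection formula.

Next let $g=2$, and let $2d+1$ be the number of real roots of $f$. The real conditions of \cite[\S5.2]{Dog24} consist of $d(d-1)$ signs, which we collect in a map $\theta_\R$. Thus $\theta_\R=0$ unless $d=2$. In that case let the roots be $\alpha_1<\dots<\alpha_5$, and let $(-1)^{z_{ij}}$ be the sign of $z(\alpha_i,\alpha_j)$. Then
\[
\theta_\R(z)=(z_{13}+z_{14}+z_{23}+z_{24},\ z_{24}+z_{25}+z_{34}+z_{35})\in\F_2^2 .
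\]

\begin{lemma}\label{lemma:real}
We have $\Ker(\delta_\infty)\subset\Ker(\theta_\R)$.
\end{lemma}
\begin{proof}
Let $d=2$. A quadratic twist does not change $\wedge^2J[4]$, so we may assume $c>0$. For odd $k$, the number $(\alpha_k-\alpha_i)f'(\alpha_k)$ is then negative exactly when $i>k$. Hence \eqref{eqn:delta} gives
\[
\delta_\infty(z)_{35}=z_{35}+z_{45},\qquad
\delta_\infty(z)_{13}=z_{13}+z_{14}+z_{15}+z_{23}+z_{34}+z_{35}.
\]
By Lemma \ref{lemma:H1}, $\sum_{j\neq i}z_{ij}=0$ for each $i$. Add the relations for $i=3,4$ to the first expression, and those for $i=3,4,5$ to the second. The results are the two coordinates of $\theta_\R(z)$.
\end{proof}

\section{Finiteness criteria}
Let $f\in\Q[x]$, and let $S$ be a finite set of primes containing $2$ and every odd prime which is not mild. Let $H_S$ be the group of $z\in\Q_f^{(2),\times}\otimes\F_2$ with $\Nm(z)=1$ and with even valuation at all primes not above $S$. Put
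\[
\kappa=\dim_{\F_2}\{z\in H_S:\ \delta_v(z)=0\text{ for all }v\in S\cup\{\infty\}\}.
\]

\begin{theorem}\label{thm:criterion}
We have $\dim H^1_{\{2\}}(\Q,W)\leq\kappa-\#S-1$. Consequently, if $X'$ is $X$ or a quadratic twist of $X$, and the rank $r'$ of its Jacobian satisfies
\[
r'+\kappa-\#S<\frac{3g^2+g}{2},
\]
then $X'(\Q_2)_2$ is finite.
\end{theorem}
\begin{proof}
Take $\Sigma\supset S$. Let $\Lambda\subset H^1(G_\Sigma,\wedge^2T_2J)$ be the finitely generated $\Z_2$-module of classes which are torsion at each prime of $\Sigma-S$. The quotient by $\Lambda$ is torsion-free, so $\Lambda/2\Lambda$ injects into $H^1(\Q,\wedge^2J[2])$. Its image lies in $H_S$ by Lemmas \ref{lemma:H1} and \ref{lemma:odd}, and is killed by every $\delta_v$. Thus $\dim\Lambda/2\Lambda\leq\kappa$.

Each root lies in $2g$ pairs, so the constant function $1$ on $E$ is a nonzero invariant of $\wedge^2J[2]$. As $\wedge^2T_2J$ has no invariants, its boundary is an element of order $2$ in $\Lambda$. Therefore $\rk\Lambda\leq\kappa-1$. The decomposition $\wedge^2V=\Q_2(1)\oplus W$ shows that
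\[
\Lambda\otimes\Q_2\supset\bigl(\Z[1/S]^\times\otimes\Q_2\bigr)\oplus H^1_{\{2\}}(\Q,W).
\]
The first summand has dimension $\#S$, which gives the bound.

A quadratic twist tensors $V$ with a character of order at most $2$. It therefore leaves $W$ and $H^1_{\{2\}}(\Q,W)$ unchanged. Now apply Lemma \ref{lemma:kim} to $X'$.
\end{proof}

For the application we need the size of $H_{\{2\}}$ in genus $2$. Write $F=\Q_f$ and $L=\Q_f^{(2)}$. Let $s$ be the number of primes of $L$ above $2$ minus the number of primes of $F$ above $2$.

\begin{lemma}\label{lemma:count}
Suppose that $g=2$, and that the class numbers of $F$ and $L$ have the same $2$-adic valuation. Then $H_{\{2\}}$ is the kernel of $\Nm$ on $\mathcal O_L[\frac12]^\times\otimes\F_2$, and it has dimension $5+s+d(d-1)$.
\end{lemma}
\begin{proof}
Define $\iota:F^\times\to L^\times$ by $\iota(u)(\alpha,\beta)=u(\alpha)u(\beta)$. Then
\begin{equation}\label{eqn:three}
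\Nm(\iota(u))=u^3N_{F|\Q}(u).
\end{equation}
The same identity holds for ideals, so $\Nm\circ\iota$ is multiplication by $3$ on $\Cl(\mathcal O_F)$. On the $2$-primary parts of the class groups, $\iota$ is thus injective, and hence bijective by hypothesis. It remains surjective after inverting $2$, so $\Nm$ is injective on $\Cl(\mathcal O_L[\frac12])[2]$. If $z\in H_{\{2\}}$ generates the ideal $\mathfrak a^2$ of $\mathcal O_L[\frac12]$, then $\Nm(\mathfrak a)$ is principal, and so $\mathfrak a$ is principal. This proves the first claim.

By \eqref{eqn:three} and the identity $N_{F|\Q}\circ\Nm=N_{L|\Q}^2$, the image of $\mathcal O_L[\frac12]^\times\otimes\F_2$ under $\Nm$ is the kernel of
\[
N_{F|\Q}:\mathcal O_F[\tfrac12]^\times\otimes\F_2\to\Z[\tfrac12]^\times\otimes\F_2\simeq\F_2^2 .
\]
This map is onto, since $F$ has odd degree. By Dirichlet's theorem, $\mathcal O[\frac12]^\times\otimes\F_2$ has dimension equal to the number of places above $2$ and $\infty$. The algebra $F$ has $d+3$ infinite places. The algebra $L$ has degree $10$ and $\binom{2d+1}{2}+(2-d)=2d^2+2$ real places, so it has $d^2+6$ infinite places. Hence
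\[
\dim H_{\{2\}}=s+(d^2+6)-(d+3)+2 .\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{The rank two curves in the LMFDB}
The computation tabulated in \cite[\S7.1]{Dog24} retains $3{,}323$ of the $6{,}603$ curves. We take from it only that each of these has a quintic model passing the following tests.
\begin{enumerate}[(a)]
\item The polynomial $f$ lies in $\Z[\frac12][x]$, and every odd prime is mild.
\item The class numbers of $F$ and $L$ have the same $2$-adic valuation.
\item On the kernel of $\Nm$ in $\mathcal O_L[\frac12]^\times\otimes\F_2$, the map $\theta_2\oplus\theta_\R$ has rank at least $s+d(d-1)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be one of these curves. By (a) we may take $S=\{2\}$. By (b) and Lemma \ref{lemma:count}, the space in (c) is $H_{\{2\}}$ and has dimension $5+s+d(d-1)$. By section \ref{sec:local}, a class killed by $\delta_2$ and $\delta_\infty$ is killed by $\theta_2\oplus\theta_\R$. So (c) gives $\kappa\leq5$. For $r'\leq2$ we get $r'+\kappa-1\leq6<7$, and Theorem \ref{thm:criterion} applies to $X$ and to each of its twists of rank at most $2$.
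\end{proof}

\subsection{Reading the computation}
Two points in the printed account need comment. First, the list in \cite[\S7.1]{Dog24} gives the inequality opposite to (c). The table which follows it shows that the printed inequality is the condition for rejection.

Second, the list asks that odd primes dividing the discriminant should not divide $c$, and that $f$ should be separable modulo them. The latter is impossible. We have read this test as (a), in accordance with \cite[\S7.2]{Dog24}, where an odd square factor of the discriminant is named as an obstacle that remains. The count depends on this reading.

Some such reading is also needed for the argument of \cite{Dog24}. That paper assumes only semistability at odd primes, but semistability does not force Selmer classes to be unramified modulo $2$. For instance, $y^2=x(x-1)(x-2)(x-3)(x-4)$ is semistable at $3$. By Lemma \ref{lemma:halves}, an element of $I_3$ which negates $\sqrt3$ fixes $Q_2$ and adds $P_0+P_3$ to $Q_0$. The invariant $P_0\wedge P_2$ therefore gives a torsion class in $H^1(\Q,\wedge^2T_2J)$ whose reduction takes the value $(P_0+P_3)\wedge P_2\neq0$ on this element. If the program admitted curves violating (a), they should be tested again by Theorem \ref{thm:criterion}, with the offending primes added to $S$.

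\begin{thebibliography}{BSSVY16}

\bibitem[BD18]{BD18}
J.~S. Balakrishnan and N.~Dogra.
\newblock Quadratic Chabauty and rational points, I: $p$-adic heights.
\newblock {\em Duke Math. J.}, 167, 2018.

\bibitem[Ber25]{Ber25}
L.~Berry.
\newblock Refined effective bounds for Bloch--Kato Selmer groups associated to hyperelliptic curves.
\newblock arXiv:2502.11154.

\bibitem[Ber26]{Ber26}
L.~Berry.
\newblock A cubic Chabauty criterion for hyperelliptic curves.
\newblock arXiv:2610.03255.

\bibitem[Bet23]{Bet23}
L.~A. Betts.
\newblock Local constancy of pro-unipotent Kummer maps.
\newblock {\em Proc. Lond. Math. Soc.}, 127, 2023. arXiv:2203.03701.

\bibitem[BL19]{BL}
L.~A. Betts and D.~Litt.
\newblock Semisimplicity of the Frobenius action on $\pi_1$.
\newblock arXiv:1912.02167.

\bibitem[BS25]{BS25}
L.~A. Betts and J.~Stix.
\newblock Galois sections and $p$-adic period mappings.
\newblock {\em Ann. of Math.}, 201, 2025.

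\bibitem[BSSVY16]{BSSVY}
A.~R. Booker, J.~Sijsling, A.~V. Sutherland, J.~Voight, and D.~Yasaki.
\newblock A database of genus-2 curves over the rational numbers.
\newblock {\em LMS J. Comput. Math.}, 19(suppl. A):235--254, 2016.

\bibitem[Dog23]{Dog23}
N.~Dogra.
\newblock $2$-descent for Bloch--Kato Selmer groups and rational points on hyperelliptic curves I.
\newblock arXiv:2312.04996.

\bibitem[Dog24]{Dog24}
N.~Dogra.
\newblock $2$-descent for Bloch--Kato Selmer groups and rational points on hyperelliptic curves II.
\newblock arXiv:2403.07476.

\bibitem[Hai87]{Hai87}
R.~Hain.
\newblock Higher Albanese manifolds.
\newblock In {\em Hodge theory}, Lecture Notes in Math. 1246. Springer, 1987.

\bibitem[Kim05]{Kim05}
M.~Kim.
\newblock The motivic fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$ and the theorem of Siegel.
\newblock {\em Invent. Math.}, 161:629--656, 2005.

\bibitem[Kim09]{Kim09}
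M.~Kim.
\newblock The unipotent Albanese map and Selmer varieties for curves.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 45:89--133, 2009.

\bibitem[KT08]{KT08}
M.~Kim and A.~Tamagawa.
\newblock The $l$-component of the unipotent Albanese map.
\newblock {\em Math. Ann.}, 340:223--235, 2008.

\bibitem[NSW08]{NSW}
J.~Neukirch, A.~Schmidt, and K.~Wingberg.
\newblock {\em Cohomology of number fields}.
\newblock Springer, second edition, 2008.

\bibitem[Sch95]{Sch95}
E.~F. Schaefer.
\newblock $2$-descent on the Jacobians of hyperelliptic curves.
\newblock {\em J. Number Theory}, 51:219--232, 1995.

\bibitem[SGA7]{SGA7}
P.~Deligne and N.~Katz.
\newblock {\em Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}.
\newblock Lecture Notes in Math. 340. Springer, 1973.

\bibitem[Shi22]{Shi22}
K.~Shimizu.
\newblock A $p$-adic monodromy theorem for de Rham local systems.
\newblock {\em Compos. Math.}, 158, 2022.

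\bibitem[Yel14]{Yel}
J.~Yelton.
\newblock Images of $2$-adic representations associated to hyperelliptic Jacobians.
\newblock arXiv:1410.2668.

\bibitem[Zar18]{Zar}
Yu.~G. Zarhin.
\newblock Division by $2$ on odd degree hyperelliptic curves and their jacobians.
\newblock arXiv:1809.03061.

\bibitem[Zeh26]{Zeh26}
S.~Zehavi.
\newblock The Chabauty--Kim dimension inequality via noncommutative Iwasawa theory.
\newblock arXiv:2611.18218.

\end{thebibliography}
\end{document}
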